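\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spt}{\operatorname{sp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\calK{\mathcal{K}}
\def\calS{\mathcal{S}}
\def\calX{\mathcal{X}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\title{Sums of three quadratic operators on a Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to compact perturbations, the bounded operators on a separable Hilbert space that are sums of three square-zero operators. Outside explicit exceptional cosets no perturbation is needed, and this holds for any three prescribed quadratic polynomials. A sum of three square-zero operators that lies in the Schatten class $\calS_{1/2}$ has trace zero, and the exponent $1/2$ is optimal. Finally, the least number of idempotents of which every operator is a linear combination is four.
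\end{abstract}

\vskip 2mm
\noindent
\emph{AMS Classification:} 47A65; 47B10; 47B47; 15A24

\vskip 2mm
\noindent
\emph{Keywords:} Hilbert space, Decomposition, Square-zero operator, Idempotent, Calkin algebra, Trace.

\section{Introduction}

An operator is \textbf{quadratic} when some polynomial of degree $2$ annihilates it. In infinite dimension, sums of such operators have been studied in two settings.
\begin{itemize}
\item For plain vector spaces, de Seguins Pazzis \cite{dSP4} proved that four summands with prescribed split annihilating polynomials always suffice. He then characterized the sums of three square-zero endomorphisms, and showed that every endomorphism is a linear combination of three idempotents \cite{dSP3}.
\item For bounded operators on a Hilbert space, Pearcy and Topping \cite{PT} proved that five square-zero summands, or five idempotents, always suffice. Wang and Wu \cite{WW} proved that the sums of four square-zero operators are exactly the commutators.
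\end{itemize}

This article is about three summands in the second setting. As far as we know, the existing work on sums of three square-zero operators deals with matrices and finite-rank operators \cite{WW,Tak,dSPnote}. For idempotents, Rabanovich proved that every matrix is a linear combination of three of them \cite{Rab1}, and he obtained the same conclusion for operators that are similar to a diagonal one and are not scalar plus compact \cite{Rab2}. See \cite{Wu} for a survey of such problems, and \cite{Ao} for recent results on sums of differences of idempotents.

The answers turn out to be quite different from the algebraic ones. Operators that are quadratic modulo the compact operators carry an arithmetic obstruction. The trace obstruction found in \cite{dSP4} for finite-rank operators extends to the Schatten class $\calS_{1/2}$, but not to the trace class. And three idempotents are no longer enough for linear combinations.

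Let us fix the notation. The letter $H$ denotes a separable infinite-dimensional complex Hilbert space, and operators are bounded. We write $\calK$ for the compact operators, $\C+\calK$ for the compact perturbations of scalars, and $\calS_p$ for the compact operators whose singular values satisfy $\sum_n s_n^p<\infty$, where $p>0$. The \textbf{coset} of $T$ is $T+\calK$. Eigenvalues are counted with algebraic multiplicity. For a monic polynomial $p$ of degree $2$, the sum of its roots is denoted by $\tr p$.

\section{Main results}

Throughout, $p_1,p_2,p_3$ are monic complex polynomials of degree $2$, and
$$\tau:=\tr p_1+\tr p_2+\tr p_3.$$

\begin{Def}
An operator is a \textbf{$(p_1,p_2,p_3)$-sum} if it equals $q_1+q_2+q_3$ for operators $q_i$ with $p_i(q_i)=0$. An operator $T$ on $H$ is \textbf{exceptional} if $p_0(T)$ is compact for some monic polynomial $p_0$ of degree $2$ with $\tr p_0\neq\tau$.
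\end{Def}

Being exceptional depends only on the coset, and the elements of $\C+\calK$ are always exceptional. Our first theorem identifies the cosets that consist entirely of $(p_1,p_2,p_3)$-sums.

\begin{theo}\label{theoall}
Let $T$ be an operator on $H$.
\begin{enumerate}[(a)]
\item If $T$ is not exceptional, then it is a $(p_1,p_2,p_3)$-sum.
\item If $T$ is exceptional, then some element of $T+\calK$ is not a $(p_1,p_2,p_3)$-sum.
\end{enumerate}
\end{theo}

For square-zero summands we also identify the cosets that contain no such sum.

\begin{theo}\label{theosz}
Let $T$ be an operator on $H$.
\begin{enumerate}[(a)]
\item If $(T-\mu)(T-\nu)$ is non-compact whenever $\mu+\nu\neq0$, then $T$ is the sum of three square-zero operators.
\item Assume that $(T-\mu)(T-\nu)$ is compact, with $\mu+\nu\ne0$. Then $T+\calK$ contains a sum of three square-zero operators if and only if either $T$ is compact, or
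$$T\notin\C+\calK\quad\text{and}\quad \frac{\mu-\nu}{\mu+\nu}\in\Z\smallsetminus\{-1,0,1\}.$$
\end{enumerate}
\end{theo}

For instance, with all blocks infinite-dimensional, $1\oplus2\oplus3$ and $3\oplus(-1)$ are sums of three square-zero operators, whereas no compact perturbation of $4\oplus(-1)$ or of $1\oplus 0$ is one. The arithmetic condition is the counterpart of Takahashi's characterization \cite{Tak} for quadratic matrices.

Inside an exceptional coset, the answer depends on rates of decay. We examine this for the coset $\calK$.

\begin{theo}\label{theotrace}
If $T\in\calS_{1/2}$ is the sum of three square-zero operators, then $\tr T=0$.
\end{theo}

\begin{theo}\label{theonormal}
Let $T$ be a compact normal operator whose non-zero eigenvalues satisfy $c\,n^{-\alpha}\le|\lambda_n|\le C\,n^{-\alpha}$ for all $n\geq1$, where $c,C,\alpha>0$. If $\alpha<2$, or if $\alpha\geq 2$ and $\tr T=0$, then $T$ is the sum of three square-zero operators.
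\end{theo}

Thus the positive operator $\diag(n^{-\alpha})$ is the sum of three square-zero operators if $0<\alpha<2$, and it is not if $\alpha>2$. Taking $\alpha$ slightly below $2$ shows that Theorem \ref{theotrace} fails in $\calS_p$ for every $p\in(1/2,1]$.

\begin{theo}\label{theoidem}
Every operator outside $\C+\calK$ is a linear combination of three idempotents, and every operator is a linear combination of four. There is a positive compact operator that is not the sum of three quadratic operators, whatever their annihilating polynomials. In particular, it is not a linear combination of three idempotents.
\end{theo}

We do not obtain a criterion for every individual member of the exceptional cosets that contain sums. For example, we do not know whether $\diag(n^{-2})$ is the sum of three square-zero operators.

Besides standard spectral theory, including Weyl's inequalities and Lidskii's theorem, we use three classical results.
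\begin{itemize}
\item Every operator outside $\C+\calK$ is a commutator $xy-yx$ (Brown and Pearcy \cite{BP}).
\item If $p$ is a polynomial and $p(T)$ is compact, then $p(T_0)=0$ for some $T_0\in T+\calK$ (Olsen \cite{Ol}).
\item If $y$ and $y'$ have disjoint spectra, then $x\mapsto xy-y'x$ is bijective. This holds for operators between two spaces and in any unital Banach algebra (Rosenblum \cite{Ro}).
\end{itemize}

Section \ref{suffsection} proves Theorem \ref{theoall}(a), of which Theorem \ref{theosz}(a) is a special case. Section \ref{tracesection} proves Theorem \ref{theotrace}. Section \ref{excsection} completes the proofs of Theorems \ref{theoall} and \ref{theosz} and establishes Theorem \ref{theoidem}. Section \ref{normalsection} is devoted to Theorem \ref{theonormal}.

\section{Decomposing a non-exceptional operator}\label{suffsection}

Let $\mu_i,\nu_i$ be the roots of $p_i$. Put $s:=\mu_1+\mu_2+\mu_3$ and $s':=\nu_1+\nu_2+\nu_3$, so that $s+s'=\tau$. The set of $(p_1,p_2,p_3)$-sums is invariant under similarity.

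\subsection{Two sufficient conditions}

The first lemma is a variant of the block decompositions of \cite{PT}.

\begin{lemma}\label{block}
Let $X:E\to F$ and $Y:F\to E$ be operators. Every operator on $E\oplus F$ with diagonal blocks $s-YX$ and $s'+XY$ is a $(p_1,p_2,p_3)$-sum.
\end{lemma}

\begin{proof}
With $\gamma:=\mu_3-\nu_3$, the operator
$$Q:=\begin{bmatrix}1\\X\end{bmatrix}\begin{bmatrix}\gamma-YX&Y\end{bmatrix}$$
satisfies $Q^2=\gamma Q$. Hence $p_3$ annihilates $\nu_3+Q$, whose diagonal blocks are $\mu_3-YX$ and $\nu_3+XY$. After subtracting it, we are left with
$$\begin{bmatrix}\mu_1&*\\0&\nu_1\end{bmatrix}+\begin{bmatrix}\mu_2&0\\ *&\nu_2\end{bmatrix},$$
and these two terms are annihilated by $p_1$ and $p_2$.
\end{proof}

Call a closed subspace $E$ \textbf{free} for $T$ if $(\xi,\eta)\mapsto\xi+T\eta$ is bounded below on $E\oplus E$. Given a closed complement $H_0$ of $E+TE$, there are then unique operators $B,W:E\to E$ and $k:E\to H_0$ such that
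\begin{equation}\label{defW}
(T^2-\tau T)\xi=B\xi+TW\xi+k\xi\qquad(\xi\in E).
\end{equation}

\begin{prop}\label{absorb}
In this situation, assume that $E$ is the direct sum of closed subspaces $E'$ and $E''$, with $E'$ infinite-dimensional. Let $W',W''$ be the diagonal blocks of $W$, and let $k',k''$ be the restrictions of $k$. If $W'$ and $k'$ are compact and $W''$ is a commutator, then $T$ is a $(p_1,p_2,p_3)$-sum.
\end{prop}

\begin{proof}
The operator $T$ is similar to an operator on $E\oplus E\oplus H_0$ of the form
$$\begin{bmatrix}0&B&*\\1&W+\tau&*\\0&k&A\end{bmatrix}.$$
We will find operators $x,y:E\to E$, $U:E\to H_0$ and $V:H_0\to E$ such that
\begin{equation}\label{system}
Uy=k,\qquad UV=A-s',\qquad xy-yx=W+VU.
\end{equation}
This suffices. Indeed, put $F:=E\oplus H_0$, $X:=\left[\begin{smallmatrix}x\\U\end{smallmatrix}\right]$ and $Y:=[\,y\;\;V\,]$. Conjugating by $\left[\begin{smallmatrix}1&Z\\0&1\end{smallmatrix}\right]$ on $E\oplus F$, with $Z=[\,z\;\;z'\,]$, turns the diagonal blocks into
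$$z\quad\text{and}\quad\begin{bmatrix}W+\tau-z&*-z'\\k&A\end{bmatrix}.$$
For $z:=s-YX=s-yx-VU$ we have $W+\tau-z=s'+xy$. A suitable $z'$ then makes the second block equal to $s'+XY$, and Lemma \ref{block} applies.

\vskip 2mm
\noindent\textbf{Step 1: Solving \eqref{system} on $E'$.}\\
Compact operators tend to $0$ along orthonormal sequences. Hence there is an orthogonal decomposition $E'=\bigoplus_{n\ge0}E_n$ into infinite-dimensional subspaces such that $k'$, $W'$ and $W'^*$ have norm at most $4^{-n}$ on $E_n$ for all $n\geq1$. Identify each $E_n$ with $E_0$, and let $S$ be the forward shift. Call a block matrix \emph{summable} if the sum of the norms of its entries is finite.

Choose an isometry $\iota:H_0\to E'$ with range in $E_0$. For a large $\Lambda>0$, put
$$U':=\iota^*,\qquad V:=\iota(A-s'),\qquad y':=\Lambda S+\iota k'.$$
Then $U'y'=k'$ and $U'V=A-s'$, and $R:=W'+VU'$ is summable.

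The matrix $\kappa:=\Lambda^{-1}\iota k'$ vanishes outside its first row $(\kappa_n)_{n\geq0}$. We choose $\Lambda$ so that $\sum_n\|\kappa_n\|<1$. Then the Toeplitz matrix
$$G:=1-\sum_{n\geq0}\kappa_n\otimes S^{*(n+1)}$$
is invertible, and multiplication by $G^{\pm1}$ on either side preserves summability. We have $GS-SG=-\kappa$ and $G\kappa=\kappa$, whence $Gy'G^{-1}=\Lambda S$.

We now use the shift argument of Halmos \cite{Ha}. As $R_1:=GRG^{-1}$ is summable, the series $x_0:=\sum_{m\ge0}S^mR_1S^{*(m+1)}$ converges strongly: each entry of $R_1$ is repeated along one diagonal and contributes at most its own norm. Clearly $x_0S-Sx_0=R_1$. So $x':=\Lambda^{-1}G^{-1}x_0G$ satisfies $x'y'-y'x'=R$.

\vskip 2mm
\noindent\textbf{Step 2: Adding $E''$.}\\
Write $W''=x''y''-y''x''$. After adding a scalar to $y''$, we may assume that it is invertible and that its spectrum is disjoint from that of $y'$. Put $y:=y'\oplus y''$ and $U:=[\,U'\;\;k''(y'')^{-1}\,]$. The first two equations in \eqref{system} hold. Since $V$ maps into $E'$, the diagonal blocks of $W+VU$ are $R$ and $W''$. We take $x'$ and $x''$ as the diagonal blocks of $x$, and Rosenblum's theorem provides its off-diagonal blocks.
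\end{proof}

\subsection{Finding a suitable free subspace}

\begin{lemma}\label{sequence}
Let $d\in\{1,2\}$, and assume that $f(T)\notin\calK$ for every non-zero polynomial $f$ of degree at most $d$. Then there are unit vectors $e_n$ such that the spaces $\Vect(e_n,Te_n,T^2e_n,T^3e_n)$ are mutually orthogonal and the Gram matrices of $(e_n,\dots,T^de_n)$ are uniformly bounded below.
\end{lemma}

\begin{proof}
Fix a free ultrafilter. The operator $T$ acts on the space of weakly null sequences, taken modulo those whose norms tend to $0$ along the ultrafilter. A non-compact operator acts non-trivially on this space. Now, if each vector of a $\C[t]$-module is killed by a non-zero polynomial of degree at most $d$, then a single such polynomial kills the module: take the annihilator of largest degree. Hence there is a weakly null sequence $(v_m)$ such that, along a subsequence, the Gram matrices of $(v_m,\dots,T^dv_m)$ converge to a positive definite matrix.

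Given $e_1,\dots,e_{n-1}$, project a far term of this subsequence onto the orthogonal complement of the vectors $T^{*i}T^je_l$, with $i,j\le3$ and $l<n$. This changes it as little as we wish. We obtain $e_n$ by normalizing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoall}(a)]
As $T$ is not exceptional, $T\notin\C+\calK$ and one of the following cases occurs.

\vskip 2mm
\noindent\textbf{Case 1: $T^2-\tau T\in\C+\calK$.}\\
Apply Lemma \ref{sequence} with $d=1$. The closed span $E$ of the $e_n$ is free, and $W$ and $k$ in \eqref{defW} are compact. Proposition \ref{absorb} applies with $E''=\{0\}$.

\vskip 2mm
\noindent\textbf{Case 2: $f(T)\notin\calK$ for every non-zero $f$ of degree at most $2$.}\\
Apply Lemma \ref{sequence} with $d=2$, and separate the even and odd indices. We get isometries $j_1,j_2:\ell^2\to H$ such that each row $[\,j_i\;\;Tj_i\;\;T^2j_i\,]$ is bounded below, and such that the closed spaces $L_i$ spanned by the ranges of $j_i,\dots,T^3j_i$ are orthogonal. Put
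$$j_3:=(T^2-\tau T)j_1-Tj_2.$$
The components of $\sum_{i=1}^3(j_i\xi_i+Tj_i\eta_i)$ in $L_2$ and in $L_1$ are
\begin{gather*}
j_2\xi_2+Tj_2(\eta_2-\xi_3)-T^2j_2\eta_3,\\
j_1\xi_1+Tj_1\eta_1+(T^2-\tau T)j_1\xi_3+(T^3-\tau T^2)j_1\eta_3.
\end{gather*}
The norm of the first controls $\xi_2$, $\eta_2-\xi_3$ and $\eta_3$. The second then controls $\xi_1$, $\eta_1$ and $\xi_3$. So the six maps $j_i,Tj_i$ are jointly bounded below. In particular $E:=E'\oplus E''$ is free, where $E':=\im j_1$ and $E'':=\im j_2\oplus\im j_3$.

Choose an operator $\varphi:H\to\ell^2$ that vanishes on $L_1$, $\im j_2$ and $\im Tj_2$, and satisfies $\varphi T^2j_2=-1$. Then $\varphi Tj_3=1$, and $\varphi$ vanishes on the ranges of the five other maps. We can therefore choose $H_0$ inside $\ker\varphi$.

Since $(T^2-\tau T)j_1=j_3+Tj_2$, we have $k'=0$ and $W'=0$. Applying $\varphi$ to \eqref{defW} shows that the $j_3$-coordinate of $Wj_2$ is $\varphi(T^2-\tau T)j_2=-1$. Thus $W''$ has a non-compact off-diagonal block. By the Brown--Pearcy theorem it is a commutator, and Proposition \ref{absorb} applies.
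\end{proof}

\section{Sums of eigenvalues}\label{tracesection}

If $x^m\in\calS_{1/m}$ for some integer $m\geq1$, then the non-zero eigenvalues $\lambda_n(x)$, listed by non-increasing modulus, are absolutely summable by Weyl's inequalities. We denote their sum by $\spt(x)$. The operator $x$ itself need not be compact. The following proof uses Kalton's method of subharmonic functions of the eigenvalues \cite{Ka}.

\begin{lemma}\label{linear}
Let $\calX$ be a finite-dimensional space of operators and $m\geq 1$ be an integer such that $x^m\in\calS_{1/m}$ for all $x\in\calX$. Then $\spt$ is linear on $\calX$.
\end{lemma}

\begin{proof}
The operators $x^m$ span a finite-dimensional subspace of $\calS_{1/m}$. So there is a sequence $(t_n)$ with $\sum t_n^{1/m}<\infty$ such that $s_n(x^m)\le t_n$ on the unit ball of $\calX$. On that ball, Weyl's inequality gives
$$|\lambda_n(x)|\le g_n:=(t_1\cdots t_n)^{1/(mn)},$$
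and $\sum g_n<\infty$ by Carleman's inequality.

Put $h(\lambda):=0$ for $|\lambda|\le1$ and $h(\lambda):=\re(\lambda-\lambda^{-1})+3\log|\lambda|$ otherwise. Near the unit circle, the last expression is harmonic and has the sign of $\log|\lambda|$. Hence $h$ is continuous and subharmonic. The functions $h_r(\lambda):=r\,h(\lambda/r)$ satisfy $|h_r(\lambda)|\le5|\lambda|$, and they converge locally uniformly to $\re\lambda$ as $r\to0$.

The function $x\mapsto\sum_nh_r(\lambda_n(x))$ is continuous and plurisubharmonic on $\calX$. Indeed, $h_r$ vanishes near $0$, so locally only the eigenvalues of a holomorphic finite matrix contribute. On a complex line, these have holomorphic branches outside a discrete set, which is removable by continuity.

By the bound $g_n$, these functions converge locally uniformly to $\re\spt$, which is therefore continuous and plurisubharmonic. Being odd, it is pluriharmonic. Being homogeneous of degree $1$, it is real-linear. Finally $\spt(ix)=i\spt(x)$, so $\spt$ is complex-linear.
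\end{proof}

\begin{proof}[Proof of Theorem \ref{theotrace}]
Let $T=a+b+c$ with $a^2=b^2=c^2=0$. As in \cite{dSP4}, we note that
$$ab+ba=(T-c)^2=T^2-Tc-cT.$$
So $ab+ba\in\calS_{1/2}$, and likewise for the two other pairs. Thus $x^2\in\calS_{1/2}$ for all $x\in\Vect(a,b,c)$. By Lidskii's theorem and Lemma \ref{linear},
$\tr T=\spt(a)+\spt(b)+\spt(c)=0$.
\end{proof}

\section{The exceptional cosets}\label{excsection}

\subsection{The symmetry of a sum of two quadratic elements}

The next lemma is essentially folklore. Playing two such symmetries against each other is the idea behind the obstruction to four square-zero summands in \cite{WW}.

\begin{lemma}\label{symmetry}
Let $x,y$ be elements of a unital Banach algebra, annihilated by monic polynomials $p,q$ of degree $2$. Put $u:=x+y$, $\psi:=xy-yx$ and $\rho(z):=\tr p+\tr q-z$. Let $\Delta(z):=\prod(z-\xi-\eta)$, where $\xi$ and $\eta$ run over the two roots of $p$ and of $q$. Then
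$$\psi u=\rho(u)\psi\quad\text{and}\quad\psi^2=\Delta(u).$$
If $z\in\sigma(u)$ and $\Delta(z)\ne0$, then $\rho(z)\in\sigma(u)$. For operators, $z$ and $\rho(z)$ then have the same multiplicity as eigenvalues.
\end{lemma}

\begin{proof}
After translation we may assume that $p=t^2-\xi^2$ and $q=t^2-\eta^2$. Then $\psi$ anticommutes with $x$ and $y$, and
$$\psi^2=(xy+yx)^2-4\xi^2\eta^2=(u^2-\xi^2-\eta^2)^2-4\xi^2\eta^2=\Delta(u).$$
Let $\Delta(z)\neq0$. If $u+z$ has an inverse $R$, then $(u-z)\psi R\psi=\psi R\psi(u-z)=-\Delta(u)$. As $\Delta(u)-\Delta(z)$ is a polynomial multiple of $u-z$, it follows that $u-z$ is invertible. Finally, $\psi$ maps $\ker(u-z)^n$ injectively into $\ker(u+z)^n$, and conversely since $\Delta$ is even.
\end{proof}

In particular, let $e,e'$ be idempotents with $e-e'\in\calS_1$. The eigenvalues of $e-e'$ other than $0,\pm1$ come in opposite pairs. We recover the known fact that
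\begin{equation}\label{index}
\tr(e-e')\in\Z,\quad\text{and}\quad\tr(e-e')=0\ \text{ if }\ \|e-e'\|<1.
\end{equation}

\subsection{A trace obstruction in every exceptional coset}

By Olsen's theorem, Theorem \ref{theoall}(b) follows from the next result, because the set $\Gamma$ below is countable.

\begin{prop}
Let $p_0$ be monic of degree $2$ with $\tr p_0\ne\tau$, and let $p_0(T_0)=0$. Let $\Gamma$ be the $\Q$-linear span of the roots of $p_0,p_1,p_2,p_3$. If $F$ has finite rank and $T_0+F$ is a $(p_1,p_2,p_3)$-sum, then $\tr F\in\Gamma$.
\end{prop}

\begin{proof}
Write $T_0+F=q_1+q_2+q_3$, and put $u:=q_1+q_2$ and $u':=T_0-q_3$, so that $u-u'=F$. Lemma \ref{symmetry} attaches $\psi,\rho,\Delta$ to $u$ and $\psi',\rho',\Delta'$ to $u'$. The map $\rho\circ\rho'$ is the translation by $\delta:=\tau-\tr p_0\neq0$.

Let $\Omega$ be the orbit of the zeros of $\Delta\Delta'$ under the group generated by $\rho$ and $\rho'$. It is a finite union of cosets of $\delta\Z$, and $\Omega\subset\Gamma$. If $\Sigma$ is the common essential spectrum of $u$ and $u'$, then $\Sigma\smallsetminus\Omega$ is bounded and stable under $\rho$ and $\rho'$, so it is empty. Thus $\Sigma$ is a finite subset of $\Omega$. The remaining spectral values of $u$ and $u'$ are isolated eigenvalues of finite multiplicity.

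Choose disjoint closed discs of a common radius, centered at the points $\omega\in\Omega$, whose boundaries avoid both spectra. Let $e_\omega,e'_\omega$ be the corresponding Riesz idempotents of $u,u'$. They vanish for all but finitely many $\omega$. Put
$$N_\omega:=(u-\omega)e_\omega,\qquad N'_\omega:=(u'-\omega)e'_\omega.$$
The differences $e_\omega-e'_\omega$ and $N_\omega-N'_\omega$ belong to the ideal $\calS:=\bigcap_{p>0}\calS_p$. Indeed, they are integrals over a circle of analytic functions whose values have rank at most $\rk F$, and the $n$-point trapezoidal rule converges to them geometrically in norm.

We claim that every $N_\omega$ is nilpotent modulo $\calS$. This is clear when $|\omega|$ is large. Moreover,
$$\psi N_\omega^m\psi=(-N_{\rho(\omega)})^m\Delta(u),$$
and $\Delta$ has no zero in the disc around $\rho(\omega)$ except perhaps its center. So $N_\omega^m\in\calS$ implies $N_{\rho(\omega)}^{m+4}\in\calS$. Using $u'$, the property passes in the same way from $\omega$ to $\rho'(\omega)$. It therefore passes from $\omega$ to $\omega+\delta$, which proves the claim.

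Lemma \ref{linear} now applies to $\Vect(N_\omega,N'_\omega)$ and gives
$\tr(N_\omega-N'_\omega)=\spt(N_\omega)-\spt(N'_\omega)$.
By Lemma \ref{symmetry} we have $\spt(N_{\rho(\omega)})=-\spt(N_\omega)$. Hence $\sum_\omega\spt(N_\omega)=0$, and likewise for $u'$.

The idempotent $e:=1-\sum_\omega e_\omega$ has finite rank, and by symmetry again
$\tr(ue)=\frac12(\tr p_1+\tr p_2)\rk e\in\Gamma$.
Likewise $\tr(u'e')\in\Gamma$, where $e':=1-\sum_\omega e'_\omega$. Since $u=ue+\sum_\omega(\omega e_\omega+N_\omega)$, and similarly for $u'$, we conclude from \eqref{index} that
\[\tr F=\tr(ue)-\tr(u'e')+\sum_\omega\omega\,\tr(e_\omega-e'_\omega)\in\Gamma.\qedhere\]
\end{proof}

\subsection{The case of square-zero summands}

Here we prove Theorem \ref{theosz}(b). By scaling, we may assume that $\mu+\nu=2$.

Suppose that the image $\overline T$ of $T$ in the Calkin algebra is non-zero and equals $a+b+c$, with $a^2=b^2=c^2=0$. Let $\Sigma$ be the spectrum of $u:=a+b=\overline T-c$. By Lemma \ref{symmetry},
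$$\Sigma=-\Sigma,\qquad\text{and}\qquad z\in\Sigma\smallsetminus\{\mu,\nu\}\ \Longrightarrow\ 2-z\in\Sigma.$$
If $\overline T$ were a scalar $\lambda\neq 0$, we would have $\Sigma=\{\lambda\}$, which is not symmetric. So $T\notin\C+\calK$.

Let $z\in\Sigma$ have minimal real part. Then $\re z\le0$, and the largest real part in $\Sigma$ is $-\re z$. So $2-z\notin\Sigma$, and $z\in\{\mu,\nu\}$. Only one of these two roots can have non-positive real part, and we name it $\nu$.

If $\nu+2j\in\Sigma$ for an integer $j\geq0$, then $-\nu-2j\in\Sigma$. This number is not $\mu$. Hence $\nu+2j+2\in\Sigma$ unless $-\nu-2j=\nu$. As $\Sigma$ is bounded, we get $\nu=-j$ for some integer $j\geq0$, and then $(\mu-\nu)/(\mu+\nu)=j+1$.

It remains to exclude $j=0$. In that case every point of $\Sigma$ has minimal real part, so $\Sigma=\{0\}$. The commutator $\psi$ of $\overline T$ and $c$ satisfies $\psi u=(2-u)\psi$, so it vanishes by Rosenblum's theorem. Thus $\overline T=u+c$ is a sum of commuting quasinilpotent elements. But $\overline T/2$ is a non-zero idempotent, a contradiction.

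Conversely, the coset $\calK$ contains $0$. In the other case, the roots are $1\pm k$ for an integer $k\ge2$. Take the standard generators $e,f,h$ of the irreducible representation of $\mathfrak{sl}_2$ of dimension $k$, so that $[h,e]=2e$, $[h,f]=-2f$, $[e,f]=h$ and $h^2+2h+4fe=k^2-1$. The non-scalar matrix
$$M:=\begin{bmatrix}-h&-2f\\-2e&h\end{bmatrix}$$
satisfies $(M-1)^2=k^2$. It is the sum of three square-zero matrices by Lemma \ref{block}, with $X=1$ and $Y=h$. Olsen's theorem gives $T_0\in T+\calK$ with $(T_0-1)^2=k^2$. Both eigenspaces of $T_0$ are infinite-dimensional because $T\notin\C+\calK$. So $T_0$ is similar to the direct sum of infinitely many copies of $M$, which proves Theorem \ref{theosz}.

\subsection{Linear combinations of idempotents}

We now prove Theorem \ref{theoidem}. If $T\notin\C+\calK$, at most one scalar $\gamma$ satisfies $T^2-\gamma T\in\C+\calK$. Choose non-zero scalars $\gamma_1,\gamma_2,\gamma_3$, with sum $\gamma$ if $\gamma$ exists. Theorem \ref{theoall}(a), applied to $p_i=t(t-\gamma_i)$, writes $T$ as a linear combination of three idempotents. If $T\in\C+\calK$, we first subtract a projection of infinite rank and corank.

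For the last assertion, choose positive numbers $\varepsilon_j$ decreasing to $0$ and positive integers $n_j$ such that, with $m_j:=n_1+\dots+n_j$,
$$n_j\varepsilon_j\ge1\quad\text{and}\quad\varepsilon_{j+1}\le\exp(-m_j^2).$$
Let $T:=\bigoplus_j\varepsilon_jI_{n_j}$, and let $F_j$ be its truncation to the first $j$ blocks. Then $\tr F_j\to\infty$. Suppose that $T=q_1+q_2+q_3$ with each $q_i$ quadratic. We will show that $\tr F_j$ is bounded.

Put $u:=q_1+q_2$, $v:=-q_3$ and $u_j:=v+F_j$, so that $\|u-u_j\|=\varepsilon_{j+1}$. Attach $\rho$ and $\Delta$ to $u$ by Lemma \ref{symmetry}, and let $z_0$ be the fixed point of $\rho$. Let $\Omega$ be a finite $\rho$-stable set that contains $\sigma(v)$ and the zeros of $\Delta$. As before, take disjoint closed discs of a common radius around the points of $\Omega$, with boundaries avoiding $\sigma(u)$. Write $e_\omega(x)$ for the corresponding Riesz idempotents of an operator $x$. Define $f(z):=z-\omega$ in the disc around $\omega$, and $f(z):=z-z_0$ outside the discs. Then $f\circ\rho=-f$.

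The subspace $V_j:=\im F_j+v(\im F_j)$ has dimension at most $2m_j$. It is stable under $v$ and $u_j$, which induce the same operator on $H/V_j$. Since $f$ vanishes on $\sigma(v)$, computing $\tr(f(u_j)-f(v))$ in two ways gives, for large $j$,
\begin{equation}\label{twoways}
\sum_\lambda f(\lambda)=\tr F_j-\sum_{\omega\in\Omega}(\omega-z_0)\tr\bigl(e_\omega(u_j)-e_\omega(v)\bigr),
\end{equation}
where $\lambda$ runs over the eigenvalues of $u_j$ on $V_j$. As $e_\omega(u_j)\to e_\omega(u)$, the last sum is eventually constant by \eqref{index}. It remains to bound the left-hand side.

Write $m:=m_j$. Choose $r\in[1/m,2/m]$ such that the circles of radius $r$ around $\Omega$ are at distance at least $1/(10m^2)$ from all those eigenvalues. The eigenvalues inside these circles contribute at most $2mr\le4$ to the left-hand side of \eqref{twoways}.

The minimal polynomial $\prod_l(t-z_l)$ of $u_j$ has degree at most $2m+2$. The identity
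$$(\zeta-u_j)^{-1}=\sum_i\frac{\prod_{l<i}(u_j-z_l)}{\prod_{l\le i}(\zeta-z_l)}$$
bounds the resolvent of $u_j$ on the small circles by $\exp(O(m\log m))$. On the other hand, $\|u-u_j\|\le\exp(-m^2)$. Hence, for large $j$, the Riesz idempotents $P$ and $P_j$ of $u$ and $u_j$ for the exterior of these circles are defined and have the same rank, which is at most $2m$. Moreover
$\|f(u)P-f(u_j)P_j\|\le\exp(-m^2/2)$.
By Lemma \ref{symmetry}, $\tr(f(u)P)=0$. So the other eigenvalues contribute $\tr(f(u_j)P_j)=o(1)$. Therefore $\tr F_j$ is bounded, and Theorem \ref{theoidem} is proved.

\section{Decomposing a compact normal operator}\label{normalsection}

We view the positive integers as a binary tree in which $n$ has children $2n$ and $2n+1$. Let $E$ be the algebraic direct sum of Hilbert spaces $E_n$, $n\ge1$, of a common finite dimension $d$. A linear map on $E$ has \textbf{order $\gamma$} if its block from $E_n$ to $E_m$ has norm $O(n^\gamma)$, and vanishes when the distance from $n$ to $m$ in the tree exceeds some constant. Orders add under composition. A map of order $\gamma\le0$ extends to a bounded operator on the completion of $E$. In this section, implied constants never depend on $n$.

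\subsection{A commutator that spreads the trace over a tree}

The idea of sending a trace to infinity through blocks of growing size goes back to Anderson \cite{An}. We need exponential growth, and we obtain it from the companion matrices of truncated exponential series.

\begin{prop}\label{tree}
Let $0<\beta<\alpha$ and $\varepsilon>0$. There is an integer $d$ with the following property. Let $(w_n)$ and $(\phi_n)$ be complex sequences such that
\begin{equation}\label{flow}
0\neq w_n=O(n^{-\alpha}),\quad \phi_n=O(n^{-\beta}),\quad \phi_1=0,\quad \phi_{2n}+\phi_{2n+1}=\phi_n+w_n.
\end{equation}
Then there are maps $X$ and $Y$ on $E$, of orders $\varepsilon-\beta$ and $\varepsilon$, such that $XY-YX=\bigoplus_nW_n$, where $W_n$ has rank $1$, trace $w_n$ and norm $O(n^{-\alpha})$.
\end{prop}

\begin{proof}
Fix an integer $L\ge2$ with $\varepsilon(L-1)\ge\alpha-\beta$. For a large constant $A$, put $M_n:=An^{-\beta}$ and $N_n:=n^\varepsilon M_n$. Define $f_1:=t^L$ and
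$$f_n:=\sum_{k=0}^{L-1}\frac{(-\phi_n)^k}{k!}\,t^{L-k}+(-1)^nM_n^L\qquad(n\ge2).$$
For $n\geq 2$, the roots of $f_n(M_nt)$ are uniformly close to those of $t^L+(-1)^n$ when $A$ is large. The roots of $t^L+1$ and $t^L-1$ have different arguments. So we can fix $A$ such that the roots of $f_{2n}$ and $f_{2n+1}$, which are $O(M_n)$, stay at distance at least a constant times $M_n$ from one another.

We build $E_n$ as the orthogonal sum of a chain of spaces. A \emph{link} from $(V,Z)$ to $(V',Z')$ is a pair of maps $Y:V\to V'$ and $X:V'\to V$ with $XY=Z$ and $YX=Z'$. All our links will satisfy $\|X\|=O(N_n)$ and $\|Y\|=O(n^\varepsilon)$. Once they are assembled, $XY-YX$ acts on each space as the operator of the outgoing link minus that of the incoming one.

\vskip 2mm
\noindent\textbf{Step 1: Doubling the dimension.}\\
For $0\le i\le L$, let $V_{n,i}:=\C[t]/(t^if_n)$, with orthonormal basis $\bigl((t/N_n)^l\bigr)_{0\le l<L+i}$, and equip it with the multiplication by $t$. Link $V_{n,i}$ to $V_{n,i+1}$ by taking for $Y$ the multiplication by $t/N_n$, and for $X$ the quotient map multiplied by $N_n$. For $n=1$ we start this chain earlier, at $\C[t]/(t)$. There the multiplication by $t$ is zero, so no incoming link is needed.

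\vskip 2mm
\noindent\textbf{Step 2: Changing the polynomial.}\\
Identify $V_{n,L}$ with the polynomials of degree less than $2L$. Its incoming operator is the multiplication by $t$ modulo $t^Lf_n$. As outgoing operator $Z$, take the multiplication by $t$ modulo $f_{2n}f_{2n+1}$. The difference of these two companion matrices vanishes outside the last column. The entries of that column are $-c_k/N_n^{k-1}$, $1\le k\le2L$, where
$$f_{2n}f_{2n+1}-t^Lf_n=\sum_{k=1}^{2L}c_k\,t^{2L-k}.$$
For $k<L$, the binomial formula and \eqref{flow} give
$$c_k=\frac{(-\phi_n-w_n)^k-(-\phi_n)^k}{k!}=O(n^{-\alpha}M_n^{k-1}).$$
For $k\ge L$ we have $c_k=O(M_n^k)$, and $M_n^k/N_n^{k-1}=O(n^{-\alpha})$ by the choice of $L$. The difference therefore has norm $O(n^{-\alpha})$, trace $-c_1=w_n$, and rank $1$.

\vskip 2mm
\noindent\textbf{Step 3: Separating the children.}\\
The Chinese remainder map $G:V_{n,L}\to V_{2n,0}\oplus V_{2n+1,0}$ conjugates $Z$ to the direct sum of the operators of the two children. Both $Z$ and $GZG^{-1}$ have norm $O(N_n)$. In the bases of powers of $t/M_n$, the maps $G^{\pm1}$ are uniformly bounded, by the separation of the roots. Hence $\|G\|\,\|G^{-1}\|=O(n^{3L\varepsilon})$ for our norms.

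Rescale $G$ so that $\|G^{-1}\|=1$, and write its polar decomposition as $G=UP^{3L}$, with $U$ unitary and $P$ positive. Then $\|P^{-1}\|=1$ and $\|P\|=O(n^\varepsilon)$. By the three lines theorem, $Z_j:=P^jZP^{-j}$ has norm $O(N_n)$ for $0\le j\le3L$. The maps $Y=P$ and $X=Z_{j-1}P^{-1}$ link $Z_{j-1}$ to $Z_j$. We place $Z_1,\dots,Z_{3L-1}$ on new copies of $V_{n,L}$, and we identify the space of $Z_{3L}$ with $V_{2n,0}\oplus V_{2n+1,0}$ through $U$.

The spaces attached to $n$ have total dimension bounded in terms of $L$. We bring them to a common dimension $d$ by adding summands on which $X$ and $Y$ vanish. The only non-zero blocks of $XY-YX$ are those of Step 2.
\end{proof}

\subsection{The reduction to a commutator}

We can now prove Theorem \ref{theonormal}. After removing the kernel, we may assume that $T=\diag(\lambda_n)$. Choose $\beta$ with $\alpha/2<\beta<\alpha$, and with $\beta<1$ if $\alpha<2$. Then choose $\varepsilon>0$ such that
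\begin{equation}\label{small}
5\varepsilon\le2\beta-\alpha\quad\text{and}\quad3\varepsilon\le\beta.
\end{equation}
Let $d$ be given by Proposition \ref{tree}, and put $r_n:=n^{-\alpha}$.

\vskip 2mm
\noindent\textbf{Step 1: Grouping the eigenvalues.}\\
Take a large prime $q$. For $0\le i<2d-1$, let $\sigma_i(n)$ be the $n$-th positive integer of $q$-adic valuation $i$, and put $\sigma_{2d-1}(n):=q^{2d-1}n$. These sequences partition the positive integers, and $q^in\le\sigma_i(n)\le2q^in$. If $q$ is large enough, then $|\lambda_{\sigma_{i+1}(n)}|\le\frac14|\lambda_{\sigma_i(n)}|$ for all $i$ and $n$.

Thus $T=\bigoplus_nT_n$, where $T_n:=\diag(\lambda_{\sigma_i(n)})_{0\le i<2d}$. The eigenvalues of $D_n:=T_n/r_n$ are uniformly bounded and uniformly separated. With $w_n:=\tr T_n$, the ratio $|w_n|/r_n$ is bounded above and bounded away from $0$.

Next we solve \eqref{flow}. If $\alpha<2$, put $\phi_1:=0$ and $\phi_{2n}=\phi_{2n+1}:=(\phi_n+w_n)/2$. As $w_n=O(n^{-\beta})$ and $\beta<1$, we get
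$$\phi_n=O\Bigl(\sum_{j\ge1}2^{-j}(2^{-j}n)^{-\beta}\Bigr)=O(n^{-\beta}).$$
If $\alpha\geq2$ and $\tr T=0$, let $-\phi_n$ be the sum of the $w_m$ over $n$ and all its descendants. Then $\phi_1=0$ and $\phi_n=O(n^{-\alpha})$. In both cases, Proposition \ref{tree} provides $X$, $Y$ and $W:=XY-YX=\bigoplus_nW_n$.

\vskip 2mm
\noindent\textbf{Step 2: A block companion form.}\\
Let $v:=(1,\dots,1)$. By Vandermonde's formula, the basis
$$\bigl(v,D_n^2v,\dots,D_n^{2d-2}v,\;D_nv,D_n^3v,\dots,D_n^{2d-1}v\bigr)$$
has a uniformly bounded condition number. In it, $D_n$ has the form $\left[\begin{smallmatrix}0&*\\1&W'_n\end{smallmatrix}\right]$, where $W'_n$ vanishes outside its last column and has trace $w_n/r_n$.

Both $W'_n$ and $W_n/r_n$ equal $w_n/r_n$ times a uniformly bounded idempotent of rank $1$. They are therefore similar, with uniformly bounded condition numbers. Applying that similarity to both halves of the space, we find that $T$ is similar to the bounded extension of
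$$\widetilde T:=\begin{bmatrix}0&RB\\R&W\end{bmatrix},$$
where $R:=\bigoplus_nr_nI_d$, and where $B$ is block-diagonal and bounded.

\vskip 2mm
\noindent\textbf{Step 3: The three summands.}\\
On the algebraic space $E\oplus E$, consider the invertible maps
$J:=\left[\begin{smallmatrix}1&0\\0&R\end{smallmatrix}\right]$ and $G:=\left[\begin{smallmatrix}1&XY\\0&1\end{smallmatrix}\right]$. A direct computation gives
\begin{align*}
GJ^{-1}\widetilde TJG^{-1}&=\begin{bmatrix}XY&R^2B-XY^2X\\1&-YX\end{bmatrix}\\
&=\begin{bmatrix}XY&-XYX\\Y&-YX\end{bmatrix}
+\begin{bmatrix}0&0\\1-Y&0\end{bmatrix}
+\begin{bmatrix}0&R^2B-XY^2X+XYX\\0&0\end{bmatrix}.
\end{align*}
The three summands have square zero. It remains to check that they are bounded once we conjugate them back.

Put $\delta:=\beta-2\varepsilon$, so that $XY$ has order $-\delta$. In each summand, the diagonal entries have order $\varepsilon-\delta$, the upper-right entry has order $\varepsilon-2\delta$, and the lower-left entry has order $\varepsilon$. Conjugation by $G^{-1}$ preserves these orders. Conjugation by $J$ changes them into
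$$3\varepsilon-\beta,\qquad5\varepsilon-2\beta+\alpha\qquad\text{and}\qquad\varepsilon-\alpha,$$
all of which are non-positive by \eqref{small}. The resulting maps extend to three bounded square-zero operators with sum $\widetilde T$. This completes the proof of Theorem \ref{theonormal}.

\end{document}
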